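# Measuring the dark matter equation of state in clusters of any shape

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether the dark matter in clusters of galaxies exerts pressure has been tested only loosely. Serra & Domínguez Romero (2011) compared kinematic and lensing masses to measure its equation of state, and Sartoris et al. (2014) refined the result to $w=0.00\pm0.15\pm0.08$. Both assumed spherical symmetry and a model of the galaxy orbits. We remove both assumptions. For any shape, the difference between the projected dynamical and lensing potentials gives the whole transverse pressure tensor. We prove that the X-ray spectra and Sunyaev–Zel'dovich signal of hydrostatic gas with a monotonic temperature, seen from one direction, uniquely determine the projected potential of the region that the gas fills. No geometric or parametric model is needed. The reconstruction is Hölder stable when the density–temperature relation is analytic, and the contribution from outside the gas is bounded explicitly. If, in addition, the transverse pressures share a sign and their equation of state parameter does not grow in size outwards, force balance alone limits this parameter to about $10^{-3}$ in MACS J1206.2−0847.

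**Key words:** equation of state – gravitational lensing – galaxies: clusters: general – X-rays: galaxies: clusters – dark matter

## 1 Introduction

Dark matter is known only through its gravity, and it is almost always modelled as pressureless. General Relativity allows this hypothesis to be checked, because pressure attracts slow particles and photons differently (Bharadwaj & Kar 2003; Faber & Visser 2006).

Serra & Domínguez Romero (2011, hereafter SD11) carried out the test in Coma and CL0024. They found a preferred value $w\sim-1/3$, compatible with zero. The tightest cluster measurement known to us is $w=0.00\pm0.15\,({\rm stat})\pm0.08\,({\rm syst})$ in MACS J1206.2−0847, hereafter MACS 1206 (Sartoris et al. 2014; see the review by Biviano, Pizzuti & Diaferio 2026). Both analyses treat the cluster as a sphere.

The hot gas offers a second slow probe. Existing reconstructions of the potential from the gas assume spherical, axial or ellipsoidal symmetry (Puchwein & Bartelmann 2007; Konrad et al. 2013; Limousin et al. 2013; Tchernin et al. 2018). Samsing, Skielboe & Hansen (2012) used X-ray spectra to constrain parametrized shapes, and Mahdavi & Chang (2011) obtained a model-independent lower limit on the depth of a cluster. Here we show that the projected potential, which is all that the pressure test requires, can be recovered without knowing the shape. Our results are analytic, and we present no new data or simulations.

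## 2 A relativistic experiment without symmetry

A static field has the metric $ds^2=-c^2e^{2\Phi/c^2}dt^2+(\delta_{ij}+h_{ij})dx^idx^j$. Its sources are the density $\rho$ and the pressure tensor $p_{ij}$. We take $z$ along the line of sight (l.o.s.). The sky position is $\mathbf X$, with polar coordinates $(R,\phi)$ and Cartesian indices $a,b$.

We impose two conditions: (i) the field is weak; (ii) the cluster is isolated, so that the sources fall off at least as $r^{-2}$ and the projected tidal fields vanish at large $R$. The pressures may be anisotropic, of either sign, and comparable to $\rho c^2$.

In harmonic coordinates, slow particles respond to $\Phi$, while photons moving along $z$ respond to $\Phi_L=\Phi/2-c^2h_{zz}/4$. The linearized Einstein equations give (see Boonserm et al. 2005)

$$\nabla^2\Phi=4\pi G\,(\rho+p_{ii}/c^2),\qquad \nabla^2\Phi_L=4\pi G\,(\rho+p_{zz}/c^2),\qquad \partial_jp_{ij}=0 .\tag{1}$$

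Let $\psi_K$ and $\psi_L$ be the l.o.s. integrals of $\Phi$ and $\Phi_L$, defined up to constants. Lensing measures $\psi_L$. To each projected potential we associate a surface density $\Sigma=\nabla_\perp^2\psi/4\pi G$.

The transverse pressure tensor is $S_{ab}=\int p_{ab}\,dz$. Integrating (1) along the l.o.s. gives

$$S_{aa}=c^2(\Sigma_K-\Sigma_L),\qquad \partial_bS_{ab}=0 .$$

A symmetric, divergence-free tensor on the plane has the form $S_{ab}=\delta_{ab}\nabla_\perp^2\chi-\partial_a\partial_b\chi$, where $\chi$ is the Airy stress function of plane elasticity. Taking the trace shows that $\chi-c^2(\psi_K-\psi_L)/4\pi G$ is harmonic. Its second derivatives vanish at infinity by (ii), so they vanish everywhere by Liouville's theorem. Hence, for any shape,

$$S_{ab}=\frac{c^2}{4\pi G}\left(\delta_{ab}\nabla_\perp^2-\partial_a\partial_b\right)(\psi_K-\psi_L).\tag{2}$$

One scalar map thus gives all three transverse components. The corresponding equation of state (EoS) parameter is

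$$w_\perp=\frac{S_{aa}}{2c^2\Sigma_L}=\frac12\left(\frac{\Sigma_K}{\Sigma_L}-1\right).\tag{3}$$

The column of $p_{zz}$ cannot be measured from a single direction. For any smooth function $b$ of compact support, add to the sources

$$\delta p_{yy}=\partial_z^2b,\quad \delta p_{zz}=\partial_y^2b,\quad \delta p_{yz}=-\partial_y\partial_zb,\quad c^2\delta\rho=-\delta p_{yy}-\delta p_{zz}.$$

This stress is conserved. It leaves both $\Phi$ and $\Sigma_L$ unchanged, but alters $\int p_{zz}\,dz$.

In spherical symmetry the ambiguity disappears. A conserved spherical stress is $p_{ij}=\delta_{ij}\nabla^2\Lambda-\partial_i\partial_j\Lambda$, with $\Lambda'=rp_r/2$. Then $\int p_{zz}\,dz=S_{aa}$, and the parameter of SD11, weighted by density along the l.o.s., is

$$w\equiv\frac{\int p_{ii}\,dz}{3c^2\int\rho\,dz}=\frac{4w_\perp}{3-6w_\perp}.\tag{4}$$

Equations (1) are linear, so (4) also holds for aspherical clusters once $\psi_K$ and $\psi_L$ are averaged over random orientations. It remains to measure $\psi_K$.

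## 3 Weighing clusters of unknown shape

Galaxy redshifts cannot supply $\psi_K$ in general. Consider the potentials

$$\Phi_q=\tfrac12v_0^2\ln\left(r_c^2+R^2+z^2/q^2\right),$$

whose Newtonian density is positive for every $q\ge1$ (Binney & Tremaine 2008). Give the galaxies the stationary distribution $q^{-1}\mathcal F(v^2/2+\Phi_q)$. The substitution $z\to qz$ shows that their joint distribution of sky positions and redshifts, including the caustics, is independent of $q$. The lensing signal is proportional to $q$.

An isotropic spherical analysis of this pressureless cluster therefore finds $m_{\rm lens}=q\,m_K$. The formula of Faber & Visser (2006) then returns the constant value

$$w=\frac23\,\frac{m_K'-m_{\rm lens}'}{2m_{\rm lens}'-m_K'}=-\frac23\,\frac{q-1}{2q-1}.\tag{5}$$

This is $-0.15$ for $q=1.4$, and it covers the interval $(-1/3,0]$ as $q$ varies. No number of redshifts removes this error.

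We turn to the gas, with particle density $n$, known mean particle mass $\bar m$, and temperature $T$ in energy units. In hydrostatic equilibrium, $n$ and $T$ are constant on each connected equipotential, whatever its shape (Buote & Canizares 1994). The temperature can therefore serve as a label for the potential.

Let $\Phi$ be continuous, and let $\Omega=\{\Phi<\Phi_b\}$ be bounded. Let $U$ be a connected set of sky positions that includes a l.o.s. missing $\Omega$. Along the lines of sight in $U$ we add two conditions:

(iii) The gas occupies $\Omega$. Its temperature is a continuous, strictly decreasing function of $\Phi$, equal to $T_b>0$ at $\Phi_b$.

(iv) Its density $n(T)>0$ is continuous and analytic on each of finitely many closed pieces of the temperature range, and $d(nT)=-\bar m n\,d\Phi$.

The function $n(T)$, the value $T_b$ and the equipotentials are all unknown. The equipotentials need not be convex, similar or aligned. Cool cores and disturbed regions can be left out of $U$.

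Integrating (iv) gives $\Phi-\Phi_b=V(T)$, where

$$\bar m V(T)=-(T-T_b)-T\ln\frac{n(T)}{n(T_b)}+\int_{T_b}^T\ln\frac{n(T')}{n(T_b)}\,dT' .\tag{6}$$

Let $D_{\mathbf X}$ be the distribution of emission measure over temperature, defined by $\int F\,dD_{\mathbf X}=\int_\Omega F(T)\,n^2dz$. Up to known constants, the X-ray continuum and the Sunyaev–Zel'dovich signal are

$$I(\mathbf X,E)=\int T^{-1/2}\lambda(E/T)\,dD_{\mathbf X},\qquad y(\mathbf X)=\int\frac{T}{n(T)}\,dD_{\mathbf X}.\tag{7}$$

Here $\lambda(u)=e^{-u}$ for a constant Gaunt factor, and $\lambda(u)=e^{-u/2}K_0(u/2)$ in the Born approximation. We allow either. The quantity we want is the projected potential of the gas-filled region,

$$\psi_g(\mathbf X)\equiv\int_\Omega(\Phi-\Phi_b)\,dz=\int\frac{V(T)}{n(T)^2}\,dD_{\mathbf X}.\tag{8}$$

The shape enters (7) and (8) only through $D_{\mathbf X}$. We now recover $D_{\mathbf X}$ and then $n$.

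The spectrum is analytic for $E>0$, so any energy band determines all of it. Its moments are

$$\int_0^\infty E^jI\,dE=c_j\int T^{j+1/2}\,dD_{\mathbf X},\qquad j=0,1,2,\ldots\tag{9}$$

For the two kernels, $c_j=j!$ and $c_j=j!\int_0^1t^j(1-t)^{-1/2}dt$ respectively. In both cases $j!/(j+1)\le c_j\le2\,j!$. By the Weierstrass approximation theorem, the moments determine $D_{\mathbf X}$.

Let $\tau(\mathbf X)$ be the highest temperature on the l.o.s., with $\tau=T_b$ if the line misses $\Omega$. The temperature is continuous along the line and equals $T_b$ on $\partial\Omega$. Hence $D_{\mathbf X}$ gives positive weight to every open subinterval of $[T_b,\tau(\mathbf X)]$, and none outside that range. The spectra therefore fix $T_b$ and $\tau$. Since $\tau$ is continuous and $U$ is connected, $\tau(U)$ is an interval starting at $T_b$.

Suppose that $F$ is continuous and piecewise analytic, and that

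$$\int F\,dD_{\mathbf X}=0\quad\text{for all }\mathbf X\in U.\tag{10}$$

We claim that $F=0$ on $\tau(U)$. Otherwise, let $T_0$ be the infimum of the temperatures in $\tau(U)$ at which $F\neq0$. Piecewise analyticity gives $F$ one strict sign on some interval $(T_0,T_0']\subset\tau(U)$. Choose $\mathbf X\in U$ with $\tau(\mathbf X)=T_0'$. The integral in (10) then has that same strict sign, which is a contradiction.

If two clusters give the same data, they share $D_{\mathbf X}$, and $F=T/n_1-T/n_2$ satisfies (10). Thus $n_1=n_2$, and equations (6) and (8) give our main result.

**Theorem 1.** *Under conditions (iii) and (iv), the spectra in any energy band and the signal $y$, both given on $U$, uniquely determine $\psi_g$ on $U$, whatever the shape of the cluster.*

The signal $y$ cannot be omitted. Stretching the cluster by $q$ along the l.o.s. and dividing $n$ by $\sqrt q$ preserves every spectrum, but multiplies $\psi_g$ by $q$. Using $y$ to fix this one scale is the idea of Silk & White (1978). Theorem 1 shows that the full data remove every other geometric ambiguity in $\psi_g$ as well.

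Recovering $D_{\mathbf X}$ from a spectrum is severely ill-posed (Craig & Brown 1976). We now show that the error in $\psi_g$ nevertheless decreases as a power of the error in the data.

Fix the units, an interval $J=[T_b,T_1]$, a number $B$, and a closed elliptical region $\mathcal E\subset\{{\rm Re}\,T>0\}$ with foci $T_b$ and $T_1$. We call a cluster *admissible* if it satisfies (iii) and (iv) with this $T_b$ and:

- along $U$, its temperatures lie in $J$ and its total depth is at most $B$;
- $\ln n$ is analytic on $\mathcal E$, with $|\ln n|\le B$ there.

Consider two admissible clusters whose data obey

$$\int_0^\infty|I_1-I_2|\,dE+|y_1-y_2|\le\delta\le1\quad\text{on }U.\tag{11}$$

For cluster 1 only, we require one regular point on the rim:

(v) The l.o.s. through some interior point $\mathbf X_0$ of $U$ meets $\overline\Omega$ at a single point. Near that point $\Phi$ is smooth, with $\nabla\Phi\ne0$ and $\partial_z^2\Phi>0$. Also $V'(T_b)\ne0$.

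Below, $C$ and $A>1$ denote constants independent of $\delta$ and of cluster 2.

Put $\nu=D^{(1)}_{\mathbf X}-D^{(2)}_{\mathbf X}$. The Cauchy–Schwarz inequality, equation (9) and $(2j)!\le4^j(j!)^2$ give

$$\left|\int T^{j+1/2}d\nu\right|\le\frac{\delta^{1/2}}{c_j}\left[\int_0^\infty E^{2j}(I_1+I_2)\,dE\right]^{1/2}\le C(j+1)(2T_1)^j\delta^{1/2}.$$

Let $F$ be analytic on $\mathcal E$, with $|F|\le C$. By Bernstein's theorem (Trefethen 2013, chapter 8), a polynomial of degree $N$ approximates $T^{-1/2}F$ on $J$ within $C\varrho^{-N}$, where $\varrho>1$ depends only on $\mathcal E$. This polynomial is bounded on $J$, so its coefficients grow at most geometrically with $N$. The total variation of $\nu$ is at most $2Be^{2B}$. Therefore

$$\left|\int F\,d\nu\right|\le C\left(\varrho^{-N}+A^N\delta^{1/2}\right).$$

Taking $N$ to be the integer part of $\ln(1/\delta)/[2\ln(A\varrho)]$ yields

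$$\left|\int F\,d\nu\right|\le C\delta^\alpha,\qquad\alpha=\frac{\ln\varrho}{2\ln(A\varrho)}.\tag{12}$$

Set $\eta=T/n_1-T/n_2$. Equations (7) and (12) imply

$$\left|\int\eta\,dD^{(1)}_{\mathbf X}\right|=\left|y_1-y_2-\int\frac{T}{n_2}\,d\nu\right|\le C\delta^\alpha.\tag{13}$$

At the contact point in (v) we have $\partial_z\Phi=0$, so $\nabla_\perp\Phi\ne0$. Move $\mathbf X$ from $\mathbf X_0$ in the direction $-\nabla_\perp\Phi$. On a short segment, $t=\tau-T_b\in[0,t_*]$ is a smooth parameter, and the lines meet $\Omega$ only near the contact point.

The Morse lemma with parameters gives $T=T_b+t-\zeta^2$ on these lines, with $z(t,\zeta)$ smooth and $z_\zeta>0$. In terms of $\theta=T-T_b$,

$$dD^{(1)}_{\mathbf X}=\frac{\kappa(t,\theta)\,d\theta}{\sqrt{t-\theta}},\qquad\kappa=\frac{n_1^2}{2}\left[z_\zeta\big(t,\sqrt{t-\theta}\big)+z_\zeta\big(t,-\sqrt{t-\theta}\big)\right].$$

The bracket is smooth and even in $\zeta$. Hence $\kappa$ is positive and $C^1$ on $0\le\theta\le t\le t_*$.

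The integral on the left of (13), which we call $g(t)$, is thus of Abel type, and we apply the standard reduction (Gorenflo & Vessella 1991). Define

$$H(t)=\int_0^t\eta\,d\theta,\qquad L(t,\theta)=\int_0^1\frac{\kappa\big(\theta+u(t-\theta),\theta\big)}{\sqrt{u(1-u)}}\,du .$$

Exchanging the order of integration and then integrating by parts gives

$$\int_0^t\frac{g(t')\,dt'}{\sqrt{t-t'}}=\int_0^tL(t,\theta)\,\eta\,d\theta=\pi\kappa(t,t)H(t)-\int_0^t\partial_\theta L(t,\theta)\,H(\theta)\,d\theta .$$

By (13) and Gronwall's inequality, $|H|\le C\delta^\alpha$. Admissibility bounds $H''=\eta'$. A difference quotient with step proportional to $\delta^{\alpha/2}$ then gives $|\eta|\le C\delta^{\alpha/2}$ on $[T_b,T_b+t_*]$.

The function $\eta$ is analytic and bounded on $\mathcal E$. The two-constants theorem (Ransford 1995) therefore gives $|\eta|\le C\delta^\gamma$ on all of $J$, with $\gamma=\omega\alpha/2$. Here $\omega>0$ is the minimum over $J$ of the harmonic measure of that short interval in $\mathcal E$.

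It follows that $\ln n_1-\ln n_2=O(\delta^\gamma)$ on $J$. By (6), the weights $k_i=V_i/n_i^2$ also differ by $O(\delta^\gamma)$. Finally,

$$\psi_{g,1}-\psi_{g,2}=\int(k_1-k_2)\,dD^{(1)}_{\mathbf X}+\int k_2\,d\nu ,$$

and (12) applies to $k_2$. We have proved the following.

**Theorem 2.** *Let cluster 1 be admissible and satisfy (v). There are constants $C,\gamma>0$ such that every admissible cluster 2 obeying (11), of any shape, has $|\psi_{g,1}-\psi_{g,2}|\le C\delta^\gamma$ throughout $U$.*

After smoothing with a fixed smooth window supported in $U$, the same rate holds for the second derivatives required by (2).

## 4 Measurement of the dark matter EoS and a limit in MACS 1206

We write $\psi_K=\psi_g+\psi_e$, where $\psi_e$ is the projection of $\max(\Phi,\Phi_b)$. Equation (2) and Theorem 1 determine $S_{ab}$ in the interior of $U$ up to this exterior term. The Laplacian of $\max(\Phi,\Phi_b)$ consists of the exterior source and a layer of strength $|\nabla\Phi|$ on $\partial\Omega$. Where the l.o.s. crosses a smooth boundary transversally, projection gives

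$$\Sigma_e=\int_{\Phi>\Phi_b}\left(\rho+\frac{p_{ii}}{c^2}\right)dz+\sum_{\rm crossings}\frac{|\nabla\Phi|^2}{4\pi G\,|\partial_z\Phi|}.\tag{14}$$

The uniform part of $\Sigma_e$ cancels in the contrast measured by the tangential shear,

$$\Delta\Sigma(R)=\bar\Sigma(<R)-\langle\Sigma\rangle=\frac{1}{4\pi G}\left(\frac{\langle\psi\rangle'}{R}-\langle\psi\rangle''\right).$$

The bar denotes the mean over the disc, and the brackets the mean around its edge. Only data near that circle are needed.

Integration by parts gives $\Delta\Sigma_e=-R^{-2}\int_0^Ru^2\langle\Sigma_e\rangle'\,du$. The divergence theorem gives $|\langle\Sigma_e\rangle'(u)|\le(u/2)\max|\nabla_\perp^2\Sigma_e|$. Averaging (2) around a circle in the interior of $U$, we obtain

$$\left|\frac{\langle S_{RR}-S_{\phi\phi}\rangle}{c^2}-(\Delta\Sigma_g-\Delta\Sigma_L)\right|=|\Delta\Sigma_e|\le\frac{R^2}{8}\max_{|\mathbf X|\le R}|\nabla_\perp^2\Sigma_e| .\tag{15}$$

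If $w_\perp$ is constant over the disc, then

$$1+2w_\perp=\frac{\Delta\Sigma_g+\Delta\Sigma_e}{\Delta\Sigma_L}.\tag{16}$$

Suppose the boundary lies at a distance $r_b$, encloses a mass $M$, and the exterior varies on that scale. The remainder is then $O(MR^2/r_b^4)$ for any shape. As an example, take an NFW halo of concentration 6 with $r_b=r_{200}$. Equation (14) gives $|\Delta\Sigma_e|/\Delta\Sigma_L\simeq0.003$ at $R=r_b/4$ and $0.025$ at $R=r_b/2$. Ignoring the remainder shifts $w_\perp$ by about $0.001$ and $0.01$ respectively. The elongation bias (5) is absent, since a stretch multiplies $\psi_g$ and $\psi_L$ alike.

Equation (16) makes no hypothesis about the dark matter. With some hypotheses, a lensing profile alone already limits $w_\perp$. We use a projected form of the virial theorem with a surface term (cf. The & White 1986). Keeping the gravitational force, the exact conservation law is

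$$\partial_j\big(\sqrt{-g}\,p^j{}_i\big)=-f_i,\qquad f_i=\sqrt{-g}\left(\rho\,\partial_i\Phi-\tfrac12p^{jk}\partial_ih_{jk}\right).$$

We absorb the metric factors, which are close to unity, into $S_{ab}$ and $\rho$. Contracting the transverse components with $\mathbf X$ and integrating over the cylinder $R<R_0$ gives

$$\int_{R<R_0}S_{aa}\,d^2X=R_0\oint S_{RR}\,d\ell+\int_{R<R_0}Rf_R\,d^3x .\tag{17}$$

Assume the dominant energy condition, so that no principal pressure exceeds $\rho c^2$ in size. The last term is then at most $\epsilon M_0c^2$ in size. Here $M_0$ is the integral of $\rho$ over the cylinder, and $\epsilon$ is the mass-weighted mean of $R\left(|\partial_R\Phi|/c^2+\tfrac32\|\partial_Rh\|\right)$, with $\|\cdot\|$ the operator norm.

Let $M_L$ be the lensing mass in the aperture, and let $s=d\ln M_L/d\ln R$ at $R_0$. Define $\bar w_\perp$ and $w_\perp(R_0)$ by integrating the numerator and denominator of (3) over the disc and over its edge respectively. We assume:

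(vi) At $R_0$, the means $\langle S_{RR}\rangle$ and $\langle S_{\phi\phi}\rangle$ do not have opposite signs.

(vii) $|w_\perp(R_0)|\le|\bar w_\perp|$.

Condition (vi) holds for free particles of any speed and anisotropy, for perfect fluids with pressure of either sign, and for media under pure tension. Condition (vii) includes a radially constant EoS, which is what both earlier measurements report.

By (vi) and (vii), the surface term in (17) is at most $2c^2sM_L|\bar w_\perp|$ in size. The left side equals $2c^2M_L\bar w_\perp$. For $0\le s<1$ and any shape, it follows that

$$|\bar w_\perp|\le\frac{\epsilon}{2(1-s)}\,\frac{M_0}{M_L}.\tag{18}$$

The threshold $s=1$ cannot be raised. For $\Sigma_L\propto R^{s-2}$ with $1\le s<2$, the linear solution $\chi\propto R^s$ has $S_{\phi\phi}=(s-1)S_{RR}$ and a constant $w_\perp$ that need not be small.

The lensing profile of MACS 1206 (Umetsu et al. 2012) agrees with an NFW model with $M_{200}=(1.4\pm0.2)\times10^{15}M_\odot$, $c_{200}=6\pm1$ and $r_{200}\simeq2$ Mpc (Biviano et al. 2013). To obtain $s$, we use this model only as a fit to the aperture mass (Bartelmann 1996):

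$$M_L\propto\ln\frac x2+\frac{\arccos(1/x)}{\sqrt{x^2-1}},\qquad x=\frac{c_{200}R}{r_{200}}>1 .$$

At $R_0=r_{200}$ this gives $s=0.63$, $0.59$ and $0.56$ for $c_{200}=5$, 6 and 7.

The spherical Newtonian field of the fit has a peak circular speed $v_{\max}\simeq1900$ km s$^{-1}$, so its $\epsilon$ is at most $4v_{\max}^2/c^2\simeq1.6\times10^{-4}$. For the real cluster we assume $\epsilon\le3.5\times10^{-4}$, more than twice that value. We also assume that the mean tension along the l.o.s. is at most half the energy density, so that $M_0\le2M_L$. Then

$$|\bar w_\perp|<10^{-3}\quad\text{within }r_{200}.\tag{19}$$

Through (4), this corresponds to $|w|\lesssim1.3\times10^{-3}$, about a hundred times below the statistical error of Sartoris et al. (2014). Unlike their measurement, it is conditional on the matter hypotheses just stated. The value adopted for $\epsilon$ would have to be more than a hundred times larger for the gain to be lost. In particular, a constant $w\simeq-1/3$ is excluded in this cluster for all matter meeting these hypotheses.

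The main systematic of the direct measurement (16) is non-thermal pressure. If a constant fraction $f_{\rm nt}$ of the support is overlooked, a true $w_\perp=0$ is read as $-f_{\rm nt}/2$. Isotropic turbulence with a dispersion $\sigma(T)$ can be included exactly. For an emission line with emissivity $n^2e(T)>0$, the flux and non-thermal second-moment maps are $\int e\,dD_{\mathbf X}$ and $\int e\sigma^2dD_{\mathbf X}$. If $e$ and $\sigma^2$ are continuous and piecewise analytic, the argument following (10) determines both. Theorem 1 then holds with the pressure $n(T+\bar m\sigma^2)$ in (iv).

Bulk flows, clumping and exactly isothermal gas are not covered. Any unsubtracted signal from beyond $\Omega$ must be counted in the data error $\delta$. We have not evaluated the constants in Theorem 2, so the exposure needed for a given precision remains to be established. Applying (16) to relaxed clusters with deep X-ray, Sunyaev–Zel'dovich and lensing data would test pressureless dark matter with no assumption about their shapes.

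## References

- Bartelmann M., 1996, A&A, 313, 697
- Bharadwaj S., Kar S., 2003, Phys. Rev. D, 68, 023516
- Binney J., Tremaine S., 2008, *Galactic Dynamics*, 2nd edn. Princeton Univ. Press
- Biviano A. et al., 2013, A&A, 558, A1 (arXiv:1307.5867)
- Biviano A., Pizzuti L., Diaferio A., 2026, arXiv:2609.05597
- Boonserm P., Cattoen C., Faber T., Visser M., Weinfurtner S., 2005, Class. Quantum Grav., 22, 1905
- Buote D. A., Canizares C. R., 1994, ApJ, 427, 86
- Craig I. J. D., Brown J. C., 1976, A&A, 49, 239
- Faber T., Visser M., 2006, MNRAS, 372, 136
- Gorenflo R., Vessella S., 1991, *Abel Integral Equations*. Springer
- Konrad S., Majer C. L., Meyer S., Sarli E., Bartelmann M., 2013, arXiv:1304.5443
- Limousin M. et al., 2013, Space Sci. Rev., 177, 155 (arXiv:1210.3067)
- Mahdavi A., Chang W., 2011, ApJ, 735, L4
- Puchwein E., Bartelmann M., 2007, arXiv:0706.0696
- Ransford T., 1995, *Potential Theory in the Complex Plane*. Cambridge Univ. Press
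- Samsing J., Skielboe A., Hansen S. H., 2012, arXiv:1201.5591
- Sartoris B. et al., 2014, ApJ, 783, L11 (arXiv:1401.5800)
- Serra A. L., Domínguez Romero M. J. L., 2011, MNRAS, 415, L74 (SD11)
- Silk J., White S. D. M., 1978, ApJ, 226, L103
- Tchernin C. et al., 2018, arXiv:1802.07118
- The L. S., White S. D. M., 1986, AJ, 92, 1248
- Trefethen L. N., 2013, *Approximation Theory and Approximation Practice*. SIAM
- Umetsu K. et al., 2012, ApJ, 755, 56
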